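\documentclass[11pt]{amsart}
\usepackage[margin=1.3in, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bd}{\mathbb D}
\newcommand{\ep}{\epsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem*{ThmA}{Theorem~\ref*{thm:exotic}}
\newtheorem*{ThmB}{Theorem~\ref*{thm:char}}
\newtheorem*{ThmC}{Theorem~\ref*{thm:ladder}}
\newtheorem*{ThmD}{Theorem~\ref*{thm:plane}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{There are exotic Cantor tree surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasiconformally homogeneous hyperbolic surface is exotic if it is not quasiconformally equivalent to a regular cover of a closed orbifold; Basmajian and Vlamis proved that no ladder surface is exotic.
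We determine exactly which topological surfaces carry exotic structures, and in particular we construct planar examples.
We also characterize the quasiconformally homogeneous blooming Cantor tree surfaces, and we answer two questions of Basmajian and Vlamis about ladder surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Call a Riemann surface \emph{$K$-quasiconformally homogeneous}, or $K$-QCH, when each of its points can be carried to any other by a $K$-quasiconformal self-homeomorphism, and call it QCH when this holds for some $K$.
The notion goes back to Gehring and Palka \cite{GP}, who studied it for domains in the sphere; see \cite{Survey} for an overview.

In dimensions three and higher, the QCH hyperbolic manifolds are precisely the regular covers of closed hyperbolic orbifolds \cite[Theorem 1.3]{BCMT}.
In dimension two one must at least allow quasiconformal deformations of such covers, and a hyperbolic QCH surface that is not of this form is called \emph{exotic}.
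We are concerned with the following question:

\begin{quote}
\emph{Which topological surfaces carry an exotic QCH structure?}
\end{quote}

Basmajian and Vlamis \cite[Section 1]{BV} showed that a non-compact hyperbolic QCH surface other than the disk has one of four topological types.
One is the \emph{Cantor tree surface}, the complement of a Cantor set in the sphere.
The others have no planar ends: they are the \emph{Loch Ness monster surface}, the \emph{ladder surface}, and the \emph{blooming Cantor tree surface}, with one end, two ends, and a Cantor set of ends, respectively.
The main theorem of \cite{BV} is that no ladder surface is exotic.
Earlier, Bonfert-Taylor, Canary, Souto, and Taylor \cite{BCST} had obtained a countable family of exotic Loch Ness monsters by thickening Diestel--Leader graphs, which are vertex-transitive but not quasi-isometric to Cayley graphs.

That method cannot reach the planar case, because a vertex-transitive graph quasi-isometric to a planar graph is quasi-isometric to a Cayley graph \cite{MacManus}.
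Our main theorem shows that planar examples exist nonetheless, and answers the question in full.

\begin{ThmA}
A topological surface carries an exotic QCH structure if and only if it is the Cantor tree, the blooming Cantor tree, or the Loch Ness monster surface.
Each of these carries continuum many pairwise non-quasi-isometric exotic QCH structures.
In the first two cases, these can be chosen not to be quasi-isometric to any locally finite vertex-transitive graph.
\end{ThmA}

So the description of QCH ladder surfaces by regular covers extends to none of the other three types, and a characterization of QCH surfaces, as asked for in \cite[Question 2]{Survey} and \cite{BV}, must take another form.
We give one in terms of coarse geometry.
A quasi-isometry has \emph{degree one} if it preserves the fundamental class in uniformly finite homology; the quantitative definition is in Section~\ref{sec:char}.

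\begin{ThmB}
Let $X$ be a hyperbolic surface of infinite genus with injectivity radius bounded below, and suppose that $X$ is non-amenable or has at least three ends.
Then $X$ is QCH if and only if, for some $C$, no ball of radius $C$ is planar and every point can be taken to within $C$ of any other by a $C$-quasi-isometry of degree one.
\end{ThmB}

Every hyperbolic QCH surface satisfies the hypothesis on the injectivity radius, so this settles a second of the four cases, the blooming Cantor tree.
We do not obtain a characterization for Cantor trees or for amenable Loch Ness monsters.

Two questions about ladder surfaces were left open in \cite{BV}: whether a lower bound on the injectivity radius and a quasi-isometry to $\br$ imply the QCH property \cite[Question 4.10]{BV}, and whether the Teichm\"uller distance from a $K$-QCH ladder surface to a regular cover is bounded in terms of $K$ \cite[Section 1]{BV}.
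The answers are yes and no.

\begin{ThmC}
A hyperbolic ladder surface is quasiconformally equivalent to a regular cover of a closed surface if and only if its injectivity radius is bounded below and it is quasi-isometric to $\br$.
However, there is a $K$ such that, for every $K'$, some $K$-QCH ladder surface is not $K'$-quasiconformally equivalent to any regular cover of a closed orbifold.
\end{ThmC}

Our Cantor trees are infinite connected sums of copies of a plane, and the heart of the paper is the construction of that plane.

\begin{ThmD}
For every $\Lambda>1$ there are Riemannian planes $P_t$, $t>1$, of bounded geometry, in each of which every point can be taken to any other by a $\Lambda$-bi-Lipschitz self-homeomorphism.
No two of them are quasi-isometric, and none is quasi-isometric to a locally finite graph whose automorphism group has finitely many orbits.
\end{ThmD}

By contrast, Freeman \cite{Freeman} proved that a proper, linearly locally connected, Ahlfors $2$-regular plane with a transitive \emph{group} of uniformly bi-Lipschitz maps is bi-Lipschitz to $\br^2$, and he asked whether the group is needed.
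Our planes have slightly superquadratic area growth, so they do not decide his question.
Sequences of finite roughly transitive graphs of slightly superquadratic size with no scaling limit appear in \cite{BFT}.

We prove the four theorems from last to first.

\section{Preliminaries}

Surfaces are connected and oriented, and quasiconformal and bi-Lipschitz maps between them preserve orientation.
Graphs have bounded degree.

\subsection{Coarse and quasiconformal geometry}

A map $f$ is a \emph{$C$-quasi-isometry} if its image is $C$-dense and $C^{-1}d(x,y)-C\le d(fx,fy)\le Cd(x,y)+C$.
A space is \emph{roughly transitive} if, for some $C$, every point can be taken to within $C$ of any other by a $C$-quasi-isometry of the space.
A graph is \emph{non-amenable} if $|\partial A|/|A|$ is bounded away from zero over finite sets of vertices $A$.
Both properties are invariant under quasi-isometry.

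A Riemannian surface has \emph{bounded geometry} if it is complete, its curvature is bounded, and its injectivity radius is bounded below.
On such a surface we fix a triangulation of bounded degree whose triangles are uniformly bi-Lipschitz to an equilateral one, and we call the surface non-amenable if the $1$-skeleton is.

The words \emph{bounded} and \emph{uniform} refer to constants depending only on those in the hypotheses, and \emph{near} means at bounded distance.
A construction taking place in boundedly many simplices has finitely many combinatorial possibilities, and so can be carried out uniformly.
Surfaces glued from pieces are smoothed along the seams by a uniformly bi-Lipschitz change of metric.
A homeomorphism that is uniformly quasiconformal on each piece is then uniformly quasiconformal, regardless of the number of pieces.

A $K$-quasiconformal homeomorphism of hyperbolic surfaces is a quasi-isometry and is uniformly continuous, with bounds depending only on $K$ \cite[Theorem 11.2]{Vuorinen}.
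A hyperbolic QCH surface has injectivity radius bounded below \cite[Theorem 1.1]{BCMT}.
The next lemma lets us use the first fact for metrics that are not hyperbolic.

\begin{lem}
\label{lem:metric}
Suppose that $(M,g)$ has bounded geometry and that every point is the base point of two loops of bounded length that do not commute in $\pi_1(M)$.
Then $g$ is uniformly bi-Lipschitz to the hyperbolic metric $e^{2u}g$ in its conformal class.
\end{lem}

\begin{proof}
Every point is the center of a uniformly bi-Lipschitz conformal disk, so the Schwarz lemma gives a uniform bound $u\le C$.
Hence $\Delta u=e^{2u}+\kappa_g$ is bounded, where $\kappa_g$ is the curvature.
By the Harnack inequality for $C-u$, if $u$ is very negative at a point, then it is very negative along both loops at that point.
The loops are then very short in the hyperbolic metric, contrary to the Margulis lemma.
\end{proof}

\subsection{Moving disks}

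Let $M$ have bounded geometry and let $\bd$ be the open unit disk.
A \emph{system of disks} in $M$ is a family of $L$-bi-Lipschitz embeddings $d_i\co\{|\zeta|<1+1/L\}\to M$ with disjoint images, for a constant $L$.
The disks themselves are the restrictions to $\overline\bd$, and their \emph{centers} are the points $d_i(0)$.
If a family of points has boundedly many members in each unit ball, then there is a system with one disk near each member.

\begin{lem}
\label{lem:move}
Let $(d_i)$ and $(d_i')$ be systems of disks in $M$, with the same index set, such that $d_i(0)$ is near $d_i'(0)$.
There is a uniformly quasiconformal homeomorphism $h\co M\to M$ of bounded displacement such that $h\circ d_i=d_i'$ on $\overline\bd$ for all $i$.
\end{lem}

\begin{proof}
Choose a uniform $\delta$, small compared with the injectivity radius, so that the centers $z_i$ of the first system are $\delta$-separated, as are the centers $z_i'$ of the second.
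Fix a small uniform $r<\delta/1000$, and call a disk \emph{round} if it has the form $\zeta\mapsto\exp_z(r\zeta)$ in an oriented orthonormal frame.

We may assume that both systems are round.
Indeed, send $d_i$ to a round disk with the same center, and use the identity outside $d_i(\rho\bd)$, where $\rho=1+1/(2L)$.
What remains is to extend a uniformly bi-Lipschitz correspondence between the boundaries of two annuli, each bounded by uniform quasicircles and of modulus bounded above and below.
The classical extension theorem for annuli (see \cite[Chapter II]{LV}) does this with bounded dilatation.

A round disk can be rotated, or pushed a distance at most $r$, by a uniformly bi-Lipschitz map supported within $4r$ of its center.
After pushing each $z_i'$ by at most $\delta/8$, we may assume that all the points $z_i,z_j'$ together are $\delta/8$-separated.
Join $z_i$ to $z_i'$ by a path of bounded length that detours around the $\delta/32$-balls about the other points.
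Each path comes within distance $1$ of boundedly many others, so we can color the paths with boundedly many colors so that paths of one color are $1$-separated.
Taking the colors in turn, push all the disks of a color along their paths simultaneously, and rotate them into place.
This takes boundedly many steps, and no step disturbs a disk that is not being pushed.
\end{proof}

Applied to a single disk, the lemma moves any point to any nearby point with bounded dilatation.
To prove that $M$ is QCH, we may therefore ignore errors of bounded distance.

\subsection{Plugs and tubes}

Let $B$ be a surface with one boundary component, parametrized by $\partial\bd$.
To \emph{plug} the disk $d_i$ with $B$ is to remove $d_i(\bd)$ and attach $B$ by $d_i|_{\partial \bd}$.
When $B$ is a fixed one-holed torus, we speak of adding a \emph{handle}.
If $d_i$ and $d_i'$ receive the same plug for each $i$, then the map of Lemma~\ref{lem:move} extends over the plugs by the identity.

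Let $G$ be a graph, possibly disconnected, some of whose vertices of degree one are identified with the centers of a system of disks in $M$.
Remove these disks, take a sphere with $\deg(v)$ holes for every other vertex $v$, and join the boundary circles by a cylinder for each edge, respecting orientations.
We say that the result $M[G]$ is obtained by \emph{tubing} $M$ along $G$.
It is uniformly quasi-isometric to $M\cup G$.
Without $M$, the same construction gives the \emph{thickening} $\Sigma(G)$ of a connected graph $G$.

\section{Bi-Lipschitz homogeneous planes}

\begin{thm}
\label{thm:plane}
For every $\Lambda>1$ there are Riemannian planes $P_t$, $t>1$, of bounded geometry, in each of which every point can be taken to any other by a $\Lambda$-bi-Lipschitz self-homeomorphism.
No two of them are quasi-isometric, and none is quasi-isometric to a locally finite graph whose automorphism group has finitely many orbits.
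\end{thm}

Fix $0<\ep<\min\{1,\log\Lambda\}$.
Let $p_0=1,p_1,p_2,\dots$ be integers such that $p_{n+1}/p_n$ is an integer that is at least $10$, and put
\[
U_n(y)=\ep\sum_{k=1}^n\sin^2(\pi y/p_k),\qquad g_n=e^{2U_n(y)}dx^2+dy^2 .
\]
The functions $U_n$ increase locally uniformly to a smooth function $U\ge0$ whose derivatives of each positive order are bounded.
Let $P$ be $\br^2$ with the metric $g=e^{2U}dx^2+dy^2$.
Using the coordinates $(e^{U(y_0)}(x-x_0),\,y-y_0)$ about a point $(x_0,y_0)$, we see that $P$ has bounded geometry.

Horizontal travel is cheapest along the minima of $U_n$, which we think of as lanes.
Distances are governed by the lanes, whereas area is governed by the average of $e^{U_n}$, and this mismatch makes $P$ non-Euclidean.
Homogeneity will come from changing lanes slowly.
As in the Anosov--Katok method \cite{AK}, each period is chosen very large once everything at the previous stage has been fixed.

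\subsection{Changing lanes}

Write $T^a(x,y)=(x,y+a)$.
The map $T^{p_n}$ and all horizontal translations are isometries of $g_n$.
A \emph{lane change} for $g_n$ is a homeomorphism $\Phi$ of $\br^2$ such that
\begin{enumerate}[(i)]
\item $\Phi$ commutes with $T^{p_n}$,
\item for some $L$, it is the identity on $\{x\le-L\}$ and equals $T^{p_n}$ on $\{x\ge L\}$, and
\item its bi-Lipschitz constant for $g_n$ is strictly less than $\Lambda$.
\end{enumerate}
The Euclidean metric $g_0$ has the lane change $(x,y)\mapsto(x,y+\chi(x))$, where $\chi$ rises from $0$ to $1$ with small slope.

\begin{lem}
\label{lem:lane}
If $g_n$ has a lane change, then so does $g_{n+1}$, provided that $p_{n+1}$ is a sufficiently large multiple of $p_n$.
\end{lem}

\begin{proof}
Let $\Phi$ and $L$ be given for $g_n$.
Write $q=p_n$, $p=p_{n+1}=Nq$, and $w(y)=\ep\sin^2(\pi y/p)$.
We will place $N$ copies of $\Phi$ in distant vertical strips.
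The implied constants below are independent of $p$ and $j$.

Let $\sigma(x,y)=(e^{w(y)}x,y)$.
As a map from $g_{n+1}$ to $g_n$, its derivative in the horizontal and vertical unit frames is
\begin{equation}
\label{eq:sigma}
\begin{pmatrix}1& xw'(y)e^{U_{n+1}(y)}\\ 0&1\end{pmatrix},
\end{equation}
which is $I+O(1/p)$ on $\{|x|\le e^\ep L\}$.
Set
\[
\Psi_j=\sigma^{-1}\circ T^{jq}\circ\Phi\circ\sigma\quad(0\le j<N),\qquad a_j(y)=e^{w(y)-w(y+jq)}\quad(0\le j\le N).
\]
Then $e^{-\ep}\le a_j\le e^\ep$, $a_j'=O(1/p)$, and $a_0=a_N=1$.
Since $w\ge0$, property (ii) gives
\begin{equation}
\label{eq:sides}
\Psi_j(x,y)=
\begin{cases}
(a_j(y)x,\ y+jq)& x\le-L,\\
(a_{j+1}(y)x,\ y+(j+1)q)& x\ge L.
\end{cases}
\end{equation}
Thus $\Psi_j$ maps $\{|x|\le L\}$ onto the region between two graphs over the $y$-axis, and this region lies in $\{|x|\le e^\ep L\}$.
By \eqref{eq:sigma}, and because $T^{jq}$ is an isometry of $g_n$, the local bi-Lipschitz constant of $\Psi_j$ for $g_{n+1}$ on $\{|x|\le L\}$ is at most $1+O(1/p)$ times the constant of $\Phi$ for $g_n$.

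Take $D>2e^\ep L$, and define $\Phi'$ on $N$ strips by
\[
\Phi'(jD+x,y)=(jD,0)+\Psi_j(x,y),\qquad |x|\le L,\quad 0\le j<N.
\]
By \eqref{eq:sides}, we may extend it by the identity to the left of the first strip and by $T^p$ to the right of the last.
In the gap between strips $j-1$ and $j$, the endpoints of the horizontal segment at height $y$ are sent to
\[
\big((j-1)D+a_j(y)L,\ y+jq\big)\quad\text{and}\quad\big(jD-a_j(y)L,\ y+jq\big).
\]
Extend affinely along each such segment.
The result is a homeomorphism of $\br^2$ commuting with $T^p$.
Since $U_n$ has period $q$, its derivative on the gap, in the unit frames of $g_{n+1}$, is
\[
\begin{pmatrix}\dfrac{D-2La_j(y)}{(D-2L)\,a_j(y)}& O(1/p)\\[2ex] 0&1\end{pmatrix}.
\]
As $e^\ep<\Lambda$, we can fix $D$, independently of $p$, so that the upper left entry stays in a compact subset of $(\Lambda^{-1},\Lambda)$.
For large $p$, the local bi-Lipschitz constants on all strips and gaps are now bounded by a number less than $\Lambda$.
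The same number bounds the global constant, since the metric is a length metric.
\end{proof}

The distortion $e^\ep$ of the new scale and the distortion inherited from $\Phi$ occur in different places, which is why they do not multiply.

\begin{lem}
\label{lem:homogeneous}
If every $g_n$ has a lane change, then every point of $P$ can be taken to any other by a $\Lambda$-bi-Lipschitz homeomorphism.
\end{lem}

\begin{proof}
Let $z$ and $z'$ have heights $y$ and $y'$, and let $\Phi_n$ be a lane change for $g_n$.
As $x$ runs through $\br$, the height of $\Phi_n(x,y)$ passes continuously from $y$ to $y+p_n$, so for some $x$ it is congruent to $y'$ modulo $p_n$.
Composing $\Phi_n$ on both sides with translations that preserve $g_n$, we obtain $f_n$ that is $\Lambda$-bi-Lipschitz for $g_n$ and satisfies $f_n(z)=z'$.

Since $g_0\le g_n\le g$, the shortest $g_n$-paths between points of a compact set stay in a fixed compact set.
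Hence the distance functions of the $g_n$ converge locally uniformly to that of $g$.
The Arzel\`a--Ascoli theorem, applied to $f_n$ and $f_n^{-1}$, gives the required map as a subsequential limit.
\end{proof}

\subsection{Area growth}

Let $o$ be the origin, and let $n(r)$ be the largest $n$ with $p_n\le r$.

\begin{lem}
\label{lem:growth}
For $r\ge1$ we have
\[
\area B(o,r)\le 4e^{10}r^2e^{\ep n(r)}\qquad\text{and}\qquad\area B(o,2r)\ge r^2e^{\ep n(r)/2}.
\]
\end{lem}

\begin{proof}
Let $n=n(r)$.
We have $B(o,r)\subset(-r,r)^2\subset B(o,2r)$: the first inclusion holds because $g\ge g_0$, and the second follows by traveling along the $x$-axis and then vertically.
For $|y|\le r$,
\[
U(y)\le\ep n+\sum_{k>n}(\pi r/p_k)^2\le\ep n+10,
\]
which gives the upper bound.
The interval $[-r,r]$ contains whole periods of $U_n$ of total length at least $r$, and $U_n$ has mean $\ep n/2$.
Jensen's inequality gives the lower bound.
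\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Choose $q_1,q_2,\dots$ inductively so that, for every subsequence $p_1,p_2,\dots$, all the metrics $g_n$ have lane changes.
This is possible by Lemma~\ref{lem:lane}, as at each step there are only finitely many subsequences of the earlier terms to consider.
Let $P_t$ be the plane with $p_k=q_{\lfloor k^t\rfloor}$ for $k\ge1$, and let $n_t$ be its counting function.
Lemma~\ref{lem:homogeneous} applies to $P_t$.

The growth functions $V,V'$ of quasi-isometric surfaces or graphs of bounded geometry satisfy $V(r)\le CV'(Cr)$ for some $C$ and all $r\ge1$.
For fixed $C$ we have $n_t(Cq_j)=j^{1/t}+O(1)$.
If $P_s$ and $P_t$ were quasi-isometric with $s<t$, then Lemma~\ref{lem:growth} would give $j^{1/s}/2\le j^{1/t}+O(1)$, which is false.

Finally, $n_t(r)\to\infty$ and $n_t(r)\le\log_{10}r$, so the growth function of $P_t$ satisfies $V(r)/r^2\to\infty$ and $V(r)/r^3\to0$.
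But a locally finite graph of polynomial growth with finitely many orbits is quasi-isometric to a nilpotent group \cite{Trofimov}, and so has growth comparable to an integer power of $r$ \cite{Bass}.
\end{proof}

\section{Ladder surfaces can be far from regular covers}

\begin{thm}
\label{thm:ladder}
A hyperbolic ladder surface is quasiconformally equivalent to a regular cover of a closed surface if and only if its injectivity radius is bounded below and it is quasi-isometric to $\br$.
However, there is a $K$ such that, for every $K'$, some $K$-QCH ladder surface is not $K'$-quasiconformally equivalent to any regular cover of a closed orbifold.
\end{thm}

Regular covers are QCH, so the two conditions in the first sentence are necessary by \cite[Theorem 1.1]{BCMT} and \cite[Corollary 4.7]{BV}.
The rest of the theorem is contained in the three lemmas below.

\subsection{The coarse criterion}

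As in \cite{BV}, we cut the surface into pieces of bounded complexity.

\begin{lem}
A hyperbolic ladder surface $X$ with injectivity radius bounded below that is quasi-isometric to $\br$ is quasiconformally equivalent to a regular cover of a closed surface of genus two.
\end{lem}

\begin{proof}
Let $h\co X\to\br$ be a continuous quasi-isometry.
The set $h^{-1}(t)$ separates the ends, and it lies in the interior of a connected subsurface $N_t$ that is a regular neighborhood of boundedly many triangles.
Choose a simple closed curve $c_t\subset N_t$, of bounded combinatorial complexity, that separates the boundary circles adjacent to the positive unbounded component of $X\ssm N_t$ from the other boundary circles.
Then $c_t$ separates the ends of $X$.

Every point $x$ is joined to the positive end by a path on which $h\ge h(x)-C$, and to the negative end by one on which $h\le h(x)+C$.
So, for large $D$, the curves $c_{nD}$ with $n\in\bz$ are disjoint and in order, and consecutive ones cobound a subsurface $X_n$ of bounded diameter.
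Homotopic essential curves of bounded length are near each other, because both are near a closed geodesic whose length is bounded above and below.
Hence, for large $D$, no $X_n$ is an annulus.

The $X_n$ therefore have positive genus and fall into finitely many combinatorial types.
Map each one to a chain of copies of a fixed two-holed torus, with bounded dilatation and compatibly along the $c_{nD}$.
The resulting bi-infinite chain is an infinite cyclic cover of a surface of genus two.
\end{proof}

\subsection{Handles of irrational density}

Given $\ell$, choose a finite quotient $F$ of the free group $\langle a,b\rangle$ in which no non-trivial reduced word of length at most $\ell$ dies.
Let $G$ be the image of $\langle a,b\rangle$ in $F\times\bz$, where the second coordinate, the \emph{height}, is the exponent sum of $a$.
The Cayley graph $\Gamma$ of $G$ is $4$-regular and two-ended, has girth greater than $\ell$, and has the same finite number $k$ of vertices at each height.

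The thickening $\Sigma(\Gamma)$ is made of four-holed spheres, which $G$ permutes isometrically.
Let $\theta=\sqrt2$.
To each sphere at height $m$ add $\lfloor(m+1)\theta\rfloor-\lfloor m\theta\rfloor\in\{1,2\}$ handles in standard positions, and call the result a \emph{block}.
The blocks form a ladder surface $X_\ell$, whose geometry is bounded independently of $\ell$.

\begin{lem}
The surfaces $X_\ell$ are $K$-QCH with $K$ independent of $\ell$.
\end{lem}

\begin{proof}
Each line $\{va^n:n\in\bz\}$ in $\Gamma$ meets every height once.
Number the handles along it by the integers, giving those at height $m$ the numbers in $(m\theta,(m+1)\theta]$.
Let $\gamma\in G$ have height $n$.
Match the $\gamma$-image of the disk carrying handle $j$ of a line with the disk carrying handle $j+\lfloor n\theta\rfloor$ of the image line.
This matching is a bijection, and matched disks lie on the same line at heights differing by at most $3$.
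By Lemma~\ref{lem:move}, we can correct the isometry $\gamma$ of $\Sigma(\Gamma)$ by a bounded displacement so that it extends to a uniformly quasiconformal map of $X_\ell$.
The lemma follows because $G$ is transitive on vertices.
\end{proof}

\begin{lem}
Given $K'$, if $\ell$ is large enough, then $X=X_\ell$ is not $K'$-quasiconformally equivalent to a regular cover of a closed orbifold.
\end{lem}

\begin{proof}
Suppose that it is.
The deck group is two-ended, so it has an infinite cyclic subgroup of finite index preserving the orientation and the ends.
A generator gives a homeomorphism $\tau$ of $X$, all of whose powers are $K'^2$-quasiconformal.
By Lemma~\ref{lem:metric}, these powers are quasi-isometries with constants depending only on $K'$.
Fix a simple closed curve $c$ separating the ends.
After replacing $\tau$ with a power, the curves $\tau^nc$ are disjoint and run in order toward the positive end.
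Let $Y_n$ be the subsurface between $c$ and $\tau^nc$, and let $g$ be the genus of $Y_1$.
Then $Y_n$ has genus $ng$.

We use rational homology.
The collapsing map $X\to\Gamma$ is surjective on $H_1$, and its kernel is spanned by the homology of the blocks.
If $\ell$ is large in terms of $K'$, then the image of a block under $\tau^{\pm1}$ collapses into a subtree.
So $\tau$ preserves the kernel and induces an automorphism of $H_1(\Gamma)$.

Let $W$ be the image of $H_1(Y_1)$ in $H_1(\Gamma)$.
Since $c$ is connected, the image of $H_1(Y_n)$ is $W+\tau W+\dots+\tau^{n-1}W$; let $b_n$ be its dimension.
The differences
\[
b_{n+1}-b_n=\dim W-\dim\big(W\cap(\tau W+\dots+\tau^nW)\big)
\]
are non-negative and non-increasing.
Hence $b_n/n$ converges to an integer $b$.

We now count a second way, allowing implied constants to depend on everything but $n$ and $m$.
The subgraph of $\Gamma$ spanned by $m$ consecutive heights has $km$ vertices, $2km-k$ edges, and at most $k$ components.
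Its first Betti number is thus $km+O(1)$, and the union of its blocks has total genus $(1+\theta)km+O(1)$.
Let $m_n\to\infty$ be the height of a block meeting $\tau^nc$.
The curves $\tau^nc$ have bounded diameter, and each block is joined to both ends by a line along which the height is monotone.
So, for some $C$, the surface $Y_n$ contains all blocks with heights in $[C,m_n-C]$ and is covered by those with heights in $[-C,m_n+C]$.
Therefore
\[
b_n=km_n+O(1)\qquad\text{and}\qquad ng=(1+\theta)km_n+O(1).
\]
It follows that $g>0$ and $g=(1+\theta)b$, which is impossible as $\theta$ is irrational.
\end{proof}

\section{Non-amenable QCH surfaces of infinite genus}
\label{sec:char}

Let $X$ have bounded geometry, and let $V$ be the vertex set of its triangulation.
A \emph{$C$-chain} is a possibly infinite integral combination of oriented abstract simplices with vertices in $V$, in which the simplices have diameter at most $C$ and the coefficients have absolute value at most $C$.
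These are the chains of uniformly finite homology \cite{BW}.
The triangles of $X$ form a cycle $[X]$.

We regard quasi-isometries of $X$ as maps $\phi\co V\to V$; they act on chains, with degenerate simplices counting as zero.
A \emph{$C$-quasi-isometry of degree one} is a $C$-quasi-isometry $\phi$ for which $\phi_*[X]-[X]$ is the boundary of a $C$-chain.
By the usual prism construction, if two uniform quasi-isometries are near each other, then the images of a bounded cycle under them differ by the boundary of a bounded chain.

\begin{thm}
\label{thm:char}
Let $X$ be a hyperbolic surface of infinite genus with injectivity radius bounded below, and suppose that $X$ is non-amenable or has at least three ends.
Then $X$ is QCH if and only if, for some $C$, no ball of radius $C$ is planar and every point can be taken to within $C$ of any other by a $C$-quasi-isometry of degree one.
\end{thm}

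We will show that a quasi-isometry of degree one is realized by a homeomorphism after tubes are added, and that the tubes can be absorbed.
The first step is a controlled form of the bordism argument that classifies surface symmetries up to stabilization \cite{Livingston,DT}.
The second uses Whyte's bounded matchings \cite{Whyte}.

\subsection{Absorbing tubes}

The following counting argument is that of Burton and Keane \cite{BK}.

\begin{lem}
\label{lem:ends}
A roughly transitive graph with at least three ends is non-amenable.
\end{lem}

\begin{proof}
By rough transitivity, there is an $R$ such that the complement of every $R$-ball has at least three unbounded components.
Given a finite set $A$, choose a maximal $(2R+2)$-separated subset $A_0$, and let $A'$ be the $R$-neighborhood of $A$.
Then $|A|\le C|A_0|$ and $|\partial A'|\le C|\partial A|$ for a uniform $C$, where $\partial$ is the outer vertex boundary.
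Contract each $R$-ball centered in $A_0$ to a point, and take a minimal subtree containing $\partial A'$ in the resulting graph.
Its leaves lie in $\partial A'$.
Each contracted point separates $\partial A'$ into at least three parts, and so has degree at least three in the tree.
Hence $|A_0|\le|\partial A'|$.
\end{proof}

\begin{lem}
\label{lem:absorb}
Let $M$ be a non-amenable surface of bounded geometry in which no ball of radius $C$ is planar.
If $M[G]$ is obtained by tubing and the inclusion $M\to M\cup G$ is a quasi-isometry, then the inclusion is near a uniformly quasiconformal homeomorphism $M\to M[G]$.
\end{lem}

\begin{proof}
At each vertex of $G$ not on $M$, choose an edge leading one step closer to $M$.
These edges form trees of bounded size, each attached to $M$ at one disk.
Tubing along them replaces disks by disks from a finite list, and so changes $M$ only by a uniformly bi-Lipschitz map of bounded displacement.
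The feet of the remaining tubes form a system of disks.
The two feet of a tube are near each other in $M$, because $M\to M\cup G$ is a quasi-isometry.
Choose a system with one disk near each tube, and use Lemma~\ref{lem:move} to carry both feet of the tube to standard subdisks of that disk.
This identifies $M[G]$ with $M$ with handles added at a system of disks $\mathcal E$.

Next, choose a sufficiently sparse net in $M$ and, near each of its points, a one-holed torus of bounded combinatorial complexity, so that these tori have disjoint collars.
This exhibits $M$ as a surface $M_0$ of bounded geometry with handles added at a coarsely dense system $\mathcal N$.
By Lemma~\ref{lem:move}, we may move the disks of $\mathcal E$ off the tori and into the collars.
Then $M[G]$ is $M_0$ with handles at $\mathcal N\sqcup\mathcal E$.

Since $M_0$ is non-amenable, the size of the $R$-neighborhood of a finite set of vertices grows at a uniform exponential rate in $R$.
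So, for a uniform $R$, every finite $A\subset\mathcal N\sqcup\mathcal E$ has at least $|A|$ members of $\mathcal N$ within distance $R$.
Hall's marriage theorem gives an injection $\mathcal N\sqcup\mathcal E\to\mathcal N$ of bounded displacement.
The Schr\"oder--Bernstein construction, applied to this injection and the inclusion, gives a bijection of bounded displacement.
A last application of Lemma~\ref{lem:move}, in $M_0$, finishes the proof.
\end{proof}

\begin{cor}
\label{cor:realize}
Every non-amenable roughly transitive graph $\Gamma$ is quasi-isometric to a hyperbolic QCH surface of infinite genus with no planar ends.
\end{cor}

\begin{proof}
Add a loop at each vertex, so that $\Sigma(\Gamma)$ satisfies the hypotheses on $M$ in Lemmas~\ref{lem:metric} and~\ref{lem:absorb}.
Given a $C$-quasi-isometry $\phi$ of $\Gamma$, form a graph $\Delta$ from two copies of $\Gamma$ by joining each vertex $v$ of the first to $\phi(v)$ in the second.
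Both inclusions $\Gamma\to\Delta$ are uniform quasi-isometries, and $\Sigma(\Delta)$ is obtained from either copy of $\Sigma(\Gamma)$ by tubing.
Two applications of Lemma~\ref{lem:absorb} give a uniformly quasiconformal self-map of $\Sigma(\Gamma)$ near $\phi$.
Hence $\Sigma(\Gamma)$ is QCH.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

\begin{lem}
\label{lem:bordism}
Let $X$ be a non-amenable surface of bounded geometry in which no ball of radius $C$ is planar.
Every $C$-quasi-isometry $\phi$ of degree one is near a uniformly quasiconformal homeomorphism of $X$.
\end{lem}

\begin{proof}
Let $X'$ be a second copy of $X$, with vertex set $V'$.
Define $\lambda\co V\sqcup V'\to V'$ to be $\phi$ on $V$ and the identity on $V'$, and measure distances in $V\sqcup V'$ after applying $\lambda$.
By the hypothesis and the prism construction, $[X']-[X]=\partial c$ for a bounded $3$-chain $c$ on $V\sqcup V'$.

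For each $3$-simplex $\sigma$ take $|c(\sigma)|$ tetrahedra, oriented by the sign of $c(\sigma)$.
Take also collars $X\times[0,1]$ and $X'\times[0,1]$, each with an inner and an outer end.
The equation $\partial c=[X']-[X]$ allows us to pair off all the faces of the tetrahedra and the triangles of the inner ends, so that paired triangles have the same vertices and opposite orientations.
Glue accordingly.
The gluing respects the names of vertices, so no edge is identified with its reverse, and the result is an oriented $3$-manifold away from its interior vertices.
The links of these vertices are closed oriented surfaces of bounded complexity, and we replace the cone on each by a handlebody.
Finally, form an interior connected sum between each tetrahedron and the collar of $X'$, at a place near the $\lambda$-image of the tetrahedron.

We obtain a connected oriented $3$-manifold $W$ with $\partial W=X'-X$ and a triangulation of bounded degree.
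The map $\lambda$ extends to a coarsely Lipschitz map $W\to X'$, and the connected sums ensure that every $w$ is near $\lambda(w)$ in $W$.
Hence the inclusions of $X'$ and of $X$ in $W$ are uniform quasi-isometries, and each $v\in V$ is near $\phi(v)\in V'$.

Attach an exterior collar to $W$ along $X'$, and let $F$ be the frontier of a regular neighborhood of $X\cup W^{(1)}$.
This is the Heegaard surface of the triangulation.
Seen from one side, it is $X$ tubed along the edges not in $X$.
Seen from the other, it is $X'$ tubed along the dual graph.
Both descriptions respect orientations and involve finitely many local models, and in both the union of the surface and the graph is uniformly quasi-isometric to $W$.
Lemma~\ref{lem:absorb} gives uniformly quasiconformal homeomorphisms $X\to F$ and $X'\to F$ of bounded displacement in $W$.
The composite $X\to F\to X'$ is near $\phi$.
\end{proof}

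\begin{proof}[Proof of Theorem~\ref{thm:char}]
If the conditions hold, then $X$ is non-amenable, by hypothesis or by Lemma~\ref{lem:ends}.
It is then QCH by Lemma~\ref{lem:bordism}.

Conversely, let $X$ be $K$-QCH.
The images of a fixed compact non-planar subsurface under $K$-quasiconformal maps have bounded diameter and cover $X$, so for large $C$ no ball of radius $C$ is planar.
Now let $f\co X\to X$ be $K$-quasiconformal.
By uniform continuity, after boundedly many barycentric subdivisions of the domain, $f$ and the identity have simplicial approximations $f'$ and $\iota$.
Both are properly homotopic to orientation-preserving homeomorphisms, so both send the fundamental cycle of the subdivision to $[X]$.
Put $\phi=f'|_V$, a uniform quasi-isometry near $f$.
The vertex maps $\phi\circ\iota$ and $f'$ are near each other, so $\phi_*[X]-[X]$ is the boundary of a bounded chain.
Thus $\phi$ has degree one, with a constant independent of $f$.
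\end{proof}

\section{Exotic surfaces}

\begin{thm}
\label{thm:exotic}
A topological surface carries an exotic QCH structure if and only if it is the Cantor tree, the blooming Cantor tree, or the Loch Ness monster surface.
Each of these carries continuum many pairwise non-quasi-isometric exotic QCH structures.
In the first two cases, these can be chosen not to be quasi-isometric to any locally finite vertex-transitive graph.
\end{thm}

Most of the work lies in the planar case.
The next two subsections adapt to surfaces the arguments of Papasoglu and Whyte \cite{PW} for free products.

\subsection{Trees of planes}

Let $P=P_t$ be a plane from Theorem~\ref{thm:plane}, with $\Lambda=2$.
Let $S$ be a maximal $1$-separated subset containing $o$, and let $d_s(\zeta)=\exp_s(r\zeta)$, for $s\in S$ and $|\zeta|<2$, be a system of small round disks.
A \emph{sheet} is a copy of $P\ssm\bigcup_s d_s(\bd)$.

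Take one sheet for each finite word $w$ in the alphabet $S\ssm\{o\}$.
For $|\zeta|=1$ and $s\ne o$, glue the point $d_s(\zeta)$ of sheet $w$ to the point $d_o(1/\zeta)$ of sheet $ws$.
The resulting surface $B$ has one boundary circle, in the sheet of the empty word, which we parametrize by $\zeta\mapsto d_o(1/\zeta)$.
By construction,
\begin{equation}
\label{eq:self}
B\text{ is }P\ssm d_o(\bd)\text{ with every other disk }d_s\text{ plugged with }B.
\end{equation}
Let $X_t$ be the union of two copies of $B$, glued by $\zeta\mapsto1/\zeta$.
The circles along which sheets meet are the \emph{seams}.
The surface $X_t$ has bounded geometry.
It is planar, since it is a tree of planar pieces, and it has infinitely many ends.
Loops around two different seams of a sheet do not commute, so Lemma~\ref{lem:metric} applies to it.

We call two bordered surfaces \emph{equivalent} if there is a quasiconformal homeomorphism between them respecting the boundary parametrizations.
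For $m\ge1$, fix $m$ disjoint round \emph{standard subdisks} of $\bd$, and let $B_m$ be $\overline\bd$ with each of them plugged with $B$.

\begin{lem}
\label{lem:double}
Each $B_m$ is equivalent to $B$.
\end{lem}

\begin{proof}
Adding or removing a collar does not change the equivalence class, which gives the case $m=1$.
Choose an extra disk $e$ inside the annulus $d_o(\{1<|\zeta|<3/2\})$, and a sequence of distinct points $s_1,s_2,\dots$ of $S\ssm\{o\}$ with consecutive terms at bounded distance.
By Lemma~\ref{lem:move}, we can send $d_{s_1}$ to $e$ and $d_{s_{i+1}}$ to $d_{s_i}$, while fixing $d_o$ and the remaining disks.
By \eqref{eq:self}, $B$ is then equivalent to $B$ with an additional copy of $B$ plugged in at $e$.
Cutting along $d_o(\{|\zeta|=3/2\})$ exhibits the latter as a pair of pants with $B$ attached to one leg and $B$ minus a collar attached to another.
So $B$ is equivalent to $B_2$.
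Replacing one plug of $B_m$ by $B_2$ now shows that $B_m$ is equivalent to $B_{m+1}$.
\end{proof}

For distinct $u,v\in S$, let $Q(u,v)$ be $P\ssm(d_u(\bd)\cup d_v(\bd))$ with all the other disks plugged with $B$.
We call its two boundary circles the \emph{entrance} and the \emph{exit}, in that order.
The bi-Lipschitz maps of $P$ need not preserve $S$, and the next lemma repairs this.

\begin{lem}
\label{lem:reroot}
For every $s\in S\ssm\{o\}$ there is an $s'\in S\ssm\{o\}$ such that $Q(s,o)$ is equivalent to $Q(o,s')$, entrance to entrance and exit to exit, with dilatation bounded independently of $s$.
\end{lem}

\begin{proof}
Let $f\co P\to P$ be $2$-bi-Lipschitz with $f(s)=o$, and choose $s'\ne o$ near $f(o)$.
Both $S$ and $f(S)$ are $1/2$-separated and $2$-dense.
For a large uniform $R$, take a maximal $R$-separated set $Z$, and partition $P$ into cells by assigning each point to a nearest point of $Z$.
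Each cell contains at least three, and boundedly many, points of each of $S$ and $f(S)$.
Choose a system consisting of a disk $\alpha$ near $o$, a disk $\beta$ near $s'$, and a disk $e_z$ near each $z\in Z$.
Let $Q$ be $P\ssm(\alpha(\bd)\cup\beta(\bd))$ with every $e_z$ plugged with $B$.

Apply Lemma~\ref{lem:move} to the system $(f\circ d_u)_{u\in S}$.
Send $f\circ d_s$ to $\alpha$, send $f\circ d_o$ to $\beta$, and send the remaining $m_z$ disks centered in the cell of $z$ to the $m_z$ standard subdisks of $e_z$.
This shows that $Q(s,o)$ is uniformly equivalent to the surface obtained from $Q$ by changing the plug at each $e_z$ to $B_{m_z}$.
The numbers $m_z$ are positive and bounded, so this surface is uniformly equivalent to $Q$ by Lemma~\ref{lem:double}.
The same argument for the system $(d_u)_{u\in S}$, sending $d_o$ to $\alpha$ and $d_{s'}$ to $\beta$, shows that $Q(o,s')$ is uniformly equivalent to $Q$.
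\end{proof}

\begin{prop}
\label{prop:cantor}
The surface $X_t$ is a QCH Cantor tree surface.
\end{prop}

\begin{proof}
We claim that both sides of every seam are uniformly equivalent to $B$.
This is clear for the central seam, where the two copies of $B$ meet.
Any other seam is the circle $d_o(\partial\bd)$ of a sheet $s_1\cdots s_m$ with $m\ge1$.
Its far side is a copy of $B$.
Its other side is the chain
\[
Q(s_m,o),\ Q(s_{m-1},o),\ \dots,\ Q(s_1,o),\ B,
\]
in which each exit is glued to the next entrance, and the last exit to $\partial B$.
Apply Lemma~\ref{lem:reroot} to each term but the last.
The maps agree along the seams, so they give an equivalence, with dilatation independent of $m$, to the chain
\[
Q(o,s_m'),\ Q(o,s_{m-1}'),\ \dots,\ Q(o,s_1'),\ B.
\]
By \eqref{eq:self} this chain is $B$, which proves the claim.

Thus every seam can be taken to the central one by a uniformly quasiconformal self-map of $X_t$.
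Every point is near a seam, so $X_t$ is QCH.
Being planar with more than two ends, it is a Cantor tree surface by \cite[Corollary 1.1]{BV}.
\end{proof}

\subsection{Recognizing the sheets}

Seams are separating and of bounded length.
Hence each sheet of $X_t$, with the restricted metric, is uniformly quasi-isometric to $P_t$, and no sheet lies in a bounded neighborhood of another.

\begin{lem}
\label{lem:sheets}
A $C$-quasi-isometry $X_t\to X_{t'}$ takes each sheet to within bounded Hausdorff distance of a unique sheet, with a bound depending only on $C$, $t$, and $t'$.
\end{lem}

\begin{proof}
For every $r$ there is an $r'$ such that, for all $z\in P_t$, any two points outside $B(z,r')$ are joined by a path avoiding $B(z,r)$.
This holds at $o$ because $P_t$ is a plane, and hence everywhere by bi-Lipschitz homogeneity.

Let $\phi\co P_t\to X_{t'}$ be the quasi-isometric embedding given by a sheet, and let $c$ be a seam of $X_{t'}$.
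The preimage of a fixed neighborhood of $c$ has bounded diameter.
By the previous paragraph, all points of $\phi(P_t)$ farther than a uniform distance $C'$ from $c$ lie on one side of $c$.
In the tree dual to the seams, direct the edge $c$ toward that side.

No vertex has two outgoing edges, since $\phi(P_t)$ is unbounded.
There is no infinite directed ray starting at a sheet containing $\phi(o)$, since $\phi(o)$ would be within $C'$ of all the seams along it.
So there is a sheet $\Pi$ toward which every edge points, and $\phi(P_t)$ lies in the $C'$-neighborhood of $\Pi$.
Applying this to a quasi-inverse gives the opposite coarse inclusion.
\end{proof}

\begin{prop}
\label{prop:nontransitive}
No two of the surfaces $X_t$ are quasi-isometric, and none is quasi-isometric to a locally finite vertex-transitive graph.
\end{prop}

\begin{proof}
The first statement follows from Lemma~\ref{lem:sheets} and Theorem~\ref{thm:plane}.
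Suppose that $X_t$ is quasi-isometric to a vertex-transitive graph $\Gamma$, and transport the sheets to sets of vertices.
By Lemma~\ref{lem:sheets}, each automorphism takes each sheet to within a uniform Hausdorff distance $C'$ of a unique sheet.
This defines an action of $\mathrm{Aut}(\Gamma)$ on the set of sheets.
Let $H$ be the stabilizer of a sheet $\Pi$.

Fix a vertex $v_0$, and for each $v\in\Pi$ choose an automorphism $\gamma_v$ with $\gamma_v(v)=v_0$.
It takes $\Pi$ to one of the finitely many sheets passing within $C'$ of $v_0$.
If $\gamma_u$ and $\gamma_v$ give the same sheet, then $\gamma_u^{-1}\gamma_v$ lies in $H$ and takes $v$ to $u$.
So $H\Pi$ consists of finitely many $H$-orbits, and it lies within $C'$ of $\Pi$.
A large neighborhood of $H\Pi$ spans a connected subgraph on which $H$ has finitely many orbits.
This subgraph is quasi-isometric to $P_t$ in its own path metric, because the images of geodesics of $P_t$ can be interpolated inside it.
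This contradicts Theorem~\ref{thm:plane}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exotic}}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Closed surfaces and the disk are regular covers.
By the classification and the main theorem of \cite{BV}, an exotic surface therefore has one of the three listed types.

By the Milnor--\v Svarc lemma, a hyperbolic surface quasiconformally equivalent to a regular cover of a closed orbifold is quasi-isometric to a Cayley graph of the deck group.
Propositions~\ref{prop:cantor} and~\ref{prop:nontransitive}, with Lemma~\ref{lem:metric}, thus prove the theorem for the Cantor tree.

The $1$-skeleton of $X_t$ is roughly transitive and has a Cantor set of ends.
By Lemma~\ref{lem:ends} and Corollary~\ref{cor:realize}, it is quasi-isometric to a QCH blooming Cantor tree surface, and Proposition~\ref{prop:nontransitive} applies again.

Finally, consider $\br^3$ with the metrics $dz^2+e^{2z}dx^2+e^{2tz}dy^2$ for $t>1$.
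These spaces are homogeneous, one-ended, and of pinched negative curvature.
They are pairwise non-quasi-isometric, since their boundaries have conformal dimension $1+t$ \cite{Pansu}.
Each is quasi-isometric to a non-amenable roughly transitive graph built on a net, and hence, by Corollary~\ref{cor:realize}, to a QCH Loch Ness monster surface.
A group quasi-isometric to one of them is Gromov hyperbolic, and so finitely presented.
There are only countably many finitely presented groups, so all but countably many of these surfaces are exotic.
\end{proof}

\end{document}
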